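\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddj}{\dot\Delta_j}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}

\title{The high-friction limit of the one-velocity Baer--Nunziato system\\ for arbitrary pressure-relaxation times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
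\maketitle

\begin{abstract}
We study the one-velocity Baer--Nunziato system in $\R^d$, $d\ge2$, with pressure-relaxation time $\eps$ and friction time $\tau$. Crin-Barat, Shou and Tan obtained uniform global solutions and the porous media limit for small data when $\eps\le\tau$, and left the case $\eps>\tau$ open. We treat all $\eps\in(0,\infty]$, in the same critical spaces and for general pressure laws. When $\tau$ is small, the volume fractions and the velocity may be large. Uniformly in $\eps$ and in time, the flow is approximated by a two-pressure Darcy system with relaxation time $\eps\tau$. For nontrivial data at rest and in pressure equilibrium, and phases with different bulk moduli, its distance to the one-pressure porous media flow is exactly of order $\tau^2+\min\{1,\eps\tau\}$. For data of any size, we show that uniform bounds hold as $\tau+\eps\tau\to0$ if and only if the porous media flow is regular. The proofs rest on a priori estimates that need no smallness and on a maximal regularity estimate, uniform in $\eps\tau$, for a parabolic relaxation system with large coefficients.
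\end{abstract}

\noindent\textbf{2020 Mathematics Subject Classification:} 35Q35, 35B40, 76N10, 76T17.

\section{Introduction}

\subsection{Models and motivations}

Two barotropic fluids that move with one velocity and are subject to drag can be described by the Baer--Nunziato system (see \cite{BH})
\begin{equation}\tag{BN}\label{BN}
\left\{\begin{aligned}
&\partial_t\alpha_++u\cdot\nabla\alpha_+=\eps^{-1}\alpha_+\alpha_-(P_+-P_-),\\
&\partial_t(\alpha_\pm\rho_\pm)+\dv(\alpha_\pm\rho_\pm u)=0,\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla P+\tau^{-1}\rho u=0,\qquad x\in\R^d.
\end{aligned}\right.
\end{equation}
Here $\alpha_++\alpha_-=1$, $\rho=\alpha_+\rho_++\alpha_-\rho_-$, $P_\pm=P_\pm(\rho_\pm)$ and $P=\alpha_+P_++\alpha_-P_-$. We assume only that the two pressure laws are smooth increasing diffeomorphisms of $(0,\infty)$. This includes all power laws $A_\pm\rho_\pm^{\gamma_\pm}$.

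We work in the slow time scale, that is, with the unknowns $(\alpha_\pm,\rho_\pm,u/\tau)(t/\tau,x)$, which we denote by $(\alpha_\pm,\rho_\pm,v)(t,x)$. With $D_t=\partial_t+v\cdot\nabla$ and
$$\kappa:=\eps\tau,$$
the system becomes
\begin{equation}\tag{BN$_\tau$}\label{BNt}
\left\{\begin{aligned}
&D_t\alpha_+=\kappa^{-1}\alpha_+\alpha_-(P_+-P_-),\\
&\partial_t(\alpha_\pm\rho_\pm)+\dv(\alpha_\pm\rho_\pm v)=0,\\
&\tau^2D_tv+v+\rho^{-1}\nabla P=0,\qquad v|_{t=0}=u_0/\tau.
\end{aligned}\right.
\end{equation}
Dropping the inertia gives a two-pressure porous media system:
\begin{equation}\tag{PM$_\kappa$}\label{PMk}
D_t\alpha_+=\kappa^{-1}\alpha_+\alpha_-(P_+-P_-),\qquad
\partial_t(\alpha_\pm\rho_\pm)+\dv(\alpha_\pm\rho_\pm v)=0,\qquad \rho v=-\nabla P.
\end{equation}
For $\kappa=0$ the first equation is replaced by $P_+=P_-$. This is the system (PM) derived by Crin-Barat, Shou and Tan \cite{CST}.

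Burtea, Crin-Barat and Tan \cite{BCT} constructed small global solutions and justified the limit $\eps\to0$ for fixed friction. In \cite{CST} the estimates were made uniform for $0<\eps\le\tau\le1$, for power laws with $\gamma_-<\gamma_+$ and data small in $\dot B^{d/2-1}_{2,1}\cap\dot B^{d/2+1}_{2,1}$. Convergence to (PM) was proved there at the rate $\sqrt{\eps\tau}+\tau$, for $d\ge3$ and an initial pressure gap of size $\sqrt{\eps\tau}$. The case $\eps>\tau$ is posed as an open problem in \cite[Section 1.1]{CST}.

More recently, Burtea, Crin-Barat and Gonin--Joubert \cite{BCG1,BCG2} found new symmetrizations and used them for pressure and temperature relaxation limits. For a single fluid, global convergence rates in the high-friction limit are given in \cite{CD,CPS}. Peng, Shou and Xu \cite{PSX} treat large data for the isothermal Euler--Poisson system by comparison with the limit equation.

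We remove the condition $\eps\le\tau$, show that the limit $\tau\to0$ is governed by the product $\eps\tau$, find the exact order of the error, and extend the analysis to large data.

\subsection{Outline of the paper}

The results are stated in Section \ref{s:results}. In Section \ref{s:strategy} we reformulate the system and describe the method. Section \ref{s:tools} collects the tools and Section \ref{s:linear} the linear estimates. Global solutions are constructed in Section \ref{s:global}, and the limits are studied in Section \ref{s:limits}.

\medskip\noindent\textbf{Notations.} Throughout, $d\ge2$. We write $\|\cdot\|$ for the norm of $L^2(\R^d)$, and
$$\dot B^s=\dot B^s_{2,1}(\R^d),\qquad B_k=\dot B^{\frac d2+k},\qquad \|\cdot\|_k=\|\cdot\|_{B_k},\qquad X=B_{-1}\cap B_1.$$
We abbreviate $L^p(0,T;\cdot)$ to $L^p_T(\cdot)$, and omit $T$ when the interval is clear.

The state of the mixture is $S=(\alpha_+,\rho_+,\rho_-)\in\cO:=(0,1)\times(0,\infty)^2$. We fix a constant state $\bar S$ on the equilibrium surface $\Sigma=\{P_+=P_-\}$. A bar denotes the value at $\bar S$. The partial masses, the mass fraction and the bulk moduli are
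$$m_\pm=\alpha_\pm\rho_\pm,\qquad Y=m_+/\rho,\qquad K_\pm=\rho_\pm P_\pm'(\rho_\pm).$$
At fixed $m=(m_+,m_-)$, the gap $P_+-P_-$ decreases from $+\infty$ to $-\infty$ as a function of $\alpha_+$, with negative derivative. So there is exactly one state $S^e\in\Sigma$ with the same partial masses as $S$, and it depends smoothly on $m$.

The constants in $\lesssim$ depend only on $d$, $P_\pm$, $\bar S$, and on the compact set $\cK$ and the number $M$ of the statement at hand. They never depend on $\eps$, $\tau$ or time.

\subsection{Main results}\label{s:results}

For data $(S_0,u_0)$ and a pair $(S,v)$, set
\begin{gather*}
N_0=\|(S_0-\bar S,u_0)\|_X,\qquad \omega_\tau=\tau\|u_0\|_0+\tau^2N_0,\qquad \Lambda(T)=\|v\|_{L^1_T(B_0\cap B_1)},\\
\cN_T(S,v)=\|S-\bar S\|_{L^\infty_T(X)}+\Lambda(T)+\|P-\bar P\|_{L^1_T(B_1)}+\kappa^{-1}\|P_+-P_-\|_{L^1_T(B_{-1}\cap B_0)}.
\end{gather*}
The last term is omitted if $\kappa\in\{0,\infty\}$.

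\begin{theorem}\label{t:BN}
Let $\cK\subset\cO$ be compact and $M\ge1$. There is $c_0>0$ with the following property. Let $\eps\in(0,\infty]$ and $\tau\in(0,1]$. Assume that $S_0$ takes values in $\cK$, that $N_0\le M$, and that
\begin{equation}\label{small}
\|\rho_{\pm,0}-\bar\rho_\pm\|_{-1}+\tau N_0<c_0.
\end{equation}
Then \eqref{BNt} has a unique global solution with $(S-\bar S,v)\in\mathcal C_b(\R_+;X)$, and
\begin{equation}\label{unif}
\cN_\infty(S,v)+\tau\|v\|_{L^\infty(X)}\lesssim N_0,\qquad \|\rho v+\nabla P\|_{L^1(B_0)}\lesssim\omega_\tau.
\end{equation}
\end{theorem}

\begin{remark}
If $N_0$ is small, \eqref{small} holds for all $\tau\le1$. Thus the data of \cite[Theorem 1.1]{CST} give uniformly bounded global solutions with no relation between $\eps$ and $\tau$. If $\tau$ is small, \eqref{small} allows $\alpha_{+,0}-\bar\alpha_+$, $\nabla\rho_{\pm,0}$ and $u_0$ to be large.
\end{remark}

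For $\kappa\in[0,\infty]$, we call $(S,v)$ a \emph{$\kappa$-flow} on $[0,T)$ if the first two equations of \eqref{PMk} hold, $S$ has relatively compact range in $\cO$, $S-\bar S\in\mathcal C([0,T);B_{-1})$ and $\cN_T(S,v)<\infty$. Its \emph{defect} is
$$z=v+\rho^{-1}\nabla P.$$
A \emph{regular solution} of \eqref{PMk} is a $\kappa$-flow with zero defect.

\begin{theorem}\label{t:PM}
Let $S_0$ take values in $\cK$, with $\|S_0-\bar S\|_X\le M$ and $\|\rho_{\pm,0}-\bar\rho_\pm\|_{-1}<c_0$. For each $\kappa\in(0,\infty]$, System \eqref{PMk} has a unique global regular solution $(S^\kappa,v^\kappa)$ with datum $S_0$. System {\rm(PM)} has a unique global regular solution $(S^*,v^*)$ with datum $S_0^e$. All of them satisfy $\cN_\infty\lesssim1$.
\end{theorem}

We measure errors by
$$\mathrm d_T\big((S,v),(S',v')\big)=\|S-S'\|_{L^\infty_T(B_{-1})}+\|P-P'\|_{L^1_T(B_1)}+\|v-v'\|_{L^1_T(B_0)}.$$

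\begin{theorem}\label{t:rate}
Under the assumptions of Theorem \ref{t:BN}, and with $\kappa=\eps\tau\in(0,\infty]$,
\begin{equation}\label{rate1}
\mathrm d_\infty\big((S,v),(S^\kappa,v^\kappa)\big)\lesssim\omega_\tau.
\end{equation}
If $\kappa\le1$, then for some $c>0$ and all $t\ge0$,
\begin{equation}\label{rate2}
\begin{aligned}
\mathrm d_\infty\big((S^e,v),(S^*,v^*)\big)+\|S-S^e\|_{L^1(B_1)}&\lesssim\omega_\tau+\kappa,\\
\|(S-S^*)(t)\|_{-1}&\lesssim\omega_\tau+\kappa+e^{-ct/\kappa}\|S_0-S_0^e\|_{-1}.
\end{aligned}
\end{equation}
\end{theorem}

The data need not be prepared, and $d=2$ is included. Outside the initial layer, the rate $\tau$ of \cite{CST} holds for all $\eps\le1$. It improves to $\tau^2$ when $\eps\le\tau$ and $u_0=O(\tau)$. These rates are attained.

\begin{theorem}\label{t:sharp}
Assume that $K_+\ne K_-$ on $\Sigma$; for power laws this means $\gamma_+\neq\gamma_-$. Fix $S_0=S_0^e$ as in Theorem \ref{t:PM}, with nonconstant pressure, and fix $u_0$ with $N_0\le M$. For all small $\tau$ and all $\eps\in(0,\infty]$,
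$$\|S-S^*\|_{L^\infty(B_{-1})}\sim
\begin{cases}\tau^2+\min\{1,\eps\tau\}&\text{if }u_0=0,\\
\tau+\min\{1,\eps\tau\}&\text{if }\dv(\rho_0u_0)\not\equiv0,\end{cases}$$
with constants depending on the data. In both cases, as $\tau\to0$, the solution converges to $S^*$ in this norm if and only if $\eps\tau\to0$.
\end{theorem}

Finally we drop all smallness assumptions on the size of the data.

\begin{theorem}\label{t:large}
Let $S_0^*$ take values in $\Sigma$, with $S_0^*-\bar S\in X$, and let $T\in(0,\infty]$. The following are equivalent.
\begin{itemize}
\item[\rm(a)] System {\rm(PM)} has a regular solution $(S^*,v^*)$ on $[0,T)$ with datum $S_0^*$.
\item[\rm(b)] There is $L$ such that, for every $\cK$ and $M$, some $\delta>0$ has the following property. If $S_0$ takes values in $\cK$, $N_0\le M$ and $\tau+\eps\tau+\|S_0^e-S_0^*\|_X\le\delta$, then the solution of \eqref{BNt} exists on $[0,T)$ and $\Lambda(T)\le L$.
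\end{itemize}
Both hold for some $T>0$. Whenever they hold, the solutions in {\rm(b)} satisfy $\cN_T\lesssim1$, and those with $S_0^e=S_0^*$ satisfy \eqref{rate2} on $[0,T)$. Here the constants also depend on $(S^*,v^*)$.
\end{theorem}

\begin{corollary}\label{c:large}
If $S_0^*$ has constant mass fraction, then {\rm(a)} and {\rm(b)} hold with $T=\infty$.
\end{corollary}

Thus the density, the pressure gap and the velocity may all be large, provided $Y_0-\bar Y$ and $\tau+\eps\tau$ are small enough. We do not know whether (a) holds with $T=\infty$ when both the mass fraction and the pressure have large variations.

\subsection{Difficulties and strategies}\label{s:strategy}

We first give a reformulation that is valid on all of $\cO$. At fixed $(Y,\alpha_+)$, the map $\rho\mapsto P$ is a diffeomorphism of $(0,\infty)$. Hence $(Y,P,\alpha_+)$ are global coordinates. In these coordinates $\Sigma$ is the graph of
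$$\hat\alpha(Y,P)=\frac{Y/P_+^{-1}(P)}{Y/P_+^{-1}(P)+(1-Y)/P_-^{-1}(P)}.$$
We use the global coordinates
$$y=Y-\bar Y,\qquad p=P-\bar P,\qquad q=\alpha_+-\hat\alpha(Y,P),$$
and put $U=(p,q)$, $a=1/\rho$ and $\beta=\partial_P\hat\alpha$.

The functions $q$, $P_+-P_-$ and $w:=\alpha_+-\alpha_+^e$ vanish exactly on $\Sigma$, with nonzero differential. So they differ by smooth nonvanishing factors, and every smooth function that vanishes on $\Sigma$ is a smooth multiple of each of them. Define $\nu$ by $\alpha_+\alpha_-(P_+-P_-)=-\nu q$, and let
$$K_f=\alpha_+K_++\alpha_-K_-,\qquad
\sigma=\frac{K_+}{\alpha_+}+\frac{K_-}{\alpha_-}-\frac{(K_+-K_-)^2}{K_f}=\frac{K_+K_-}{\alpha_+\alpha_-K_f}>0.$$
At fixed $Y$ we have $dP_\pm=K_\pm(d\log\rho\mp d\alpha_+/\alpha_\pm)$. Therefore
$$dP=K_f\,d\log\rho-(K_+-K_--P_++P_-)\,d\alpha_+,$$
and $d(P_+-P_-)=K_f^{-1}(K_+-K_-)\,dP-\sigma\,d\alpha_+$ on $\Sigma$. It follows that
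\begin{equation}\label{onSigma}
K_+-K_-=\beta\sigma K_f,\qquad \nu=\alpha_+\alpha_-\sigma\qquad\text{on }\Sigma.
\end{equation}
Since $\cO$ is connected, $\nu>0$ everywhere.

For $\kappa>0$, the first two equations of \eqref{BNt} now read $D_ty=0$ and
$$D_tp=-K_f\dv v+(K_+-K_--P_++P_-)\frac{\nu q}\kappa,\qquad D_tq=-\frac{\nu q}\kappa-\beta D_tp.$$
By \eqref{onSigma}, they take the form
\begin{equation}\label{re}
D_ty=0,\qquad D_tU+\Gamma\binom{\dv v}{\mu q/\kappa}=G\,\frac{q^2}\kappa,\qquad
\Gamma=\begin{pmatrix}K_f&-\beta K_f\\-\beta K_f&\beta^2K_f+\sigma^{-1}\end{pmatrix}.
\end{equation}
Here $\mu=\sigma\nu>0$, the matrix $\Gamma$ is positive definite, and $G$ is a smooth function of $S$. For $\kappa=0$ the mass equations give $D_tp+K_e\dv v=0$, where $K_e^{-1}=\alpha_+/K_++\alpha_-/K_-$. This is \eqref{re} with $q\equiv0$ and $\Gamma=\mathrm{diag}(K_e,1)$.

Heuristically, at frequency $\xi$ the pressure is damped at the rate $\min\{|\xi|^2,\tau^{-2}\}$, and $q$ at the rate $1/\kappa$. The condition $\eps\le\tau$ says that the second rate is always the larger one. In that case one Lyapunov functional, of the kind used in \cite{BZ,CD,CST}, controls both unknowns. When the order is reversed, we treat $q/\kappa$ as a source for the acoustic part and estimate separately a combination of $q$ and $p$ whose equation does not contain the velocity.

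The nonlinear argument has two parts. First, a bound on $\Lambda(T)$ alone controls the solution and gives $z=O(\omega_\tau)$. To reach the order $\tau^2$ with critical data, we apply the linear estimate to $\dv(a\nabla U)$ and $\nabla\dv v$, and estimate the vorticity separately. Second, two $\kappa$-flows with small defects stay close. This needs $L^1$ maximal regularity with large coefficients. Comparison with a state at rest, or with a solution of (PM), then improves the bound on $\Lambda(T)$.

We borrow several ideas. The defect is the effective flux of \cite{CD,CST}, and our top-order energy estimate follows \cite[Section 3.3]{CST}. The pressure of $S^e$ is the effective pressure of \cite{BCG1}. Semigroup bounds combined with an iteration in the regularity index were used by Xu \cite{Xu} for the Stokes system with a large variable density. The corrected difference in Section \ref{s:stab} is a version of Alinhac's good unknown \cite{Al}.

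\section{Functional framework and tools}\label{s:tools}

Let $\ddj$ be the homogeneous dyadic blocks and $f_j=\ddj f$, so that $\|f\|_{\dot B^s}=\sum_j2^{js}\|f_j\|$. Put $\|f\|_{\widetilde L^\infty_T(\dot B^s)}=\sum_j2^{js}\|f_j\|_{L^\infty_T(L^2)}$. We recall from \cite[Chapter 2]{BCD} the embeddings $B_0\hookrightarrow L^\infty$, $B_{-1}\hookrightarrow L^d$ and the estimates
\begin{align}
\|fg\|_{\dot B^{s_1+s_2-d/2}}&\lesssim\|f\|_{\dot B^{s_1}}\|g\|_{\dot B^{s_2}},&&s_1,s_2\le\tfrac d2,\ s_1+s_2>0,\label{prod}\\
\|fg\|_{\dot B^s}&\lesssim\|f\|_{L^\infty}\|g\|_{\dot B^s}+\|g\|_{L^\infty}\|f\|_{\dot B^s},&&s>0,\label{tame}\\
\sum_j2^{js}\|[b,\ddj]g\|&\lesssim\|\nabla b\|_0\|g\|_{\dot B^{s-1}},&&-\tfrac d2<s\le\tfrac d2+1,\label{com}\\
\sum_j2^{js}\|[b,\ddj]\nabla g\|&\lesssim\|\nabla b\|_{L^\infty}\|g\|_{\dot B^s}+\|\nabla g\|_{L^\infty}\|\nabla b\|_{\dot B^{s-1}},&&s>0.\label{com2}
\end{align}
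If $\Phi$ is smooth and $S,S'\in\bar S+B_0$ take values in a fixed compact set, then (see \cite[Section 2]{CST})
\begin{equation}\label{comp}
\begin{aligned}
\|\Phi(S)-\Phi(\bar S)\|_{\dot B^s}&\lesssim\|S-\bar S\|_{\dot B^s},&&s>0,\\
\|\Phi(S)-\Phi(S')\|_k&\lesssim\big(1+\|(S-\bar S,S'-\bar S)\|_0\big)\|S-S'\|_k,&&k=-1,0.
\end{aligned}
\end{equation}
The second line follows from the first and \eqref{prod}. We use \eqref{comp} freely to pass between coordinates on $\cO$. Estimates \eqref{com} and \eqref{comp} also hold with $\widetilde L^\infty_T$ norms.

Suppose that $\|\dv v\|_{L^1_T(L^\infty)}\lesssim1$ and $D_tg+bg=f$, where $b(t,x)\ge b_0\ge0$. The energy method gives
\begin{equation}\label{L2}
\|g\|_{L^\infty_T(L^2)}+b_0\|g\|_{L^1_T(L^2)}\lesssim\|g(0)\|+\|f\|_{L^1_T(L^2)}.
\end{equation}
We need a Besov version in which the damping coefficient may have large variations.

\begin{lemma}\label{l:damp}
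Let $\kappa\in(0,\infty]$, $k\in\{-1,0\}$ and $\|v\|_{L^1_T(B_1)}\le M$. Let $b\ge1/M$ satisfy $\bar b+\|b-\bar b\|_{L^\infty_T(B_0)}\le M$ for a constant $\bar b$. If $D_tg+bg/\kappa=f$, then, with $c=1/(2M)$,
$$\|g(t)\|_k\lesssim e^{-ct/\kappa}\|g(0)\|_k+\int_0^te^{-c(t-t')/\kappa}\|f(t')\|_k\,dt'.$$
\end{lemma}

\begin{proof}
For $\kappa=\infty$ this is the transport estimate, which follows from \eqref{com}, \eqref{L2} and Gr\"onwall's lemma. In general, by Duhamel's formula we may assume $f=0$. Then $g=e^{-t\psi/\kappa}g^0$, where $D_tg^0=0$ and $\psi$ is the mean of $b$ along the trajectories. We have $\psi\ge1/M$. Since $D_t(t(\psi-\bar b))=b-\bar b$, we also have $\|\psi-\bar b\|_0\lesssim1$. Each derivative of $x\mapsto e^{-\lambda(x-c)}$ is bounded on $[3c/2,\infty)$, uniformly in $\lambda\ge0$. By \eqref{comp} and \eqref{prod}, multiplication by $e^{-t\psi/\kappa}$ has norm $\lesssim e^{-ct/\kappa}$ on $B_k$.
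\end{proof}

\begin{lemma}\label{l:ell}
Let $M^{-1}\le a\le M$ and $\|a-\bar a\|_X\le M$. If $\nabla f\in B_0$, then $\|\nabla f\|_0\lesssim\|\dv(a\nabla f)\|_{-1}$.
\end{lemma}

\begin{proof}
Put $\mathcal Q=\nabla\Delta^{-1}\dv$, $E=\nabla f$ and $E^0=\mathcal Q(aE)/\bar a$. We must show $\|E\|_0\lesssim\|E^0\|_0$.

Pairing $\mathcal Q(aE_j)=\bar aE^0_j+\mathcal Q[a,\ddj]E$ with $E_j$ gives $\|E_j\|\lesssim\|E^0_j\|+\|[a,\ddj]E\|$. By \eqref{com} with $s=\frac d2+1$,
$$\sum_{j>J}2^{jd/2}\|E_j\|\lesssim\|E^0\|_0+2^{-J}\|E\|_0.$$

For the other frequencies, let $\cT=\mathcal Q\big((1-a/\bar a)\,\cdot\big)$. By \eqref{prod}, $\cT$ maps $\dot B^s$ into $\dot B^s\cap\dot B^{s-1/2}$ for $0\le s\le\frac d2$. Since $E=E^0+\cT E$,
$$E=\sum_{n<d}\cT^nE^0+Z,\qquad Z=\cT^dE\in L^2.$$
Moreover $Z=\mathcal QZ$ and $\mathcal Q(aZ)=\bar a\cT^dE^0$. Pairing with $Z$ gives $\|Z\|\lesssim\|E^0\|_0$. Hence $\sum_{j\le J}2^{jd/2}\|E_j\|\le C_J\|E^0\|_0$, and it suffices to take $J$ large.
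\end{proof}

\section{Analysis of the linearized system}\label{s:linear}

In this section $\kappa\in(0,\infty]$. The symmetric $2\times2$ matrix $\Gamma$ and the scalars $\mu,a$ are given functions, bounded between $M^{-1}$ and $M$, with constant limits $\bar\Gamma,\bar\mu,\bar a$ at infinity. We put $H=\Gamma^{-1}$ and $U=(p,q)$, and denote the canonical basis of $\R^2$ by $e_1,e_2$.

\begin{proposition}\label{p:block}
Let $\tau\in[0,1]$, $\lambda=2^j$ and $\ell=\min\{\lambda,1/\tau\}$. Put $\cV_0=\|(\nabla v,D_t\Gamma)\|_{L^\infty}$ and assume $\|\Gamma-\bar\Gamma\|_{L^\infty_T(B_0)}+\int_0^T\cV_0\le M$. Let $(U,V)$ have spectrum in $\{\frac34\lambda\le|\xi|\le\frac83\lambda\}$ and solve
\begin{equation}\label{L}
D_tU+\Gamma\binom{\dv V}{\mu q/\kappa}=F,\qquad \tau^2D_tV+V+\nabla p=\tau f.
\end{equation}
Then, with $R=\|(U,\tau V)(0)\|+\|(F,f)\|_{L^1_T(L^2)}$,
$$\|U\|_{L^\infty_T(L^2)}+\Big\|\Big(\ell^2p,\ \ell V,\ \frac q{\kappa+\tau^2}\Big)\Big\|_{L^1_T(L^2)}\lesssim R.$$
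If $\tau\lambda\le1$, then also $\|(q/\kappa,D_tU)\|_{L^1_T(L^2)}\lesssim R$.
\end{proposition}

The second estimate concerns the operator and the norms
$$\cA U=\Gamma\binom{-\dv(a\nabla p)}{\mu q/\kappa},\qquad
\|U\|_{\mathbb E^s}=\|U\|_{L^\infty_T(\dot B^s)}+\|(\partial_tU,\nabla^2p,q/\kappa)\|_{L^1_T(\dot B^s)}.$$

\begin{proposition}\label{p:max}
Let $\mathbf c=(\Gamma,\mu,a)$ satisfy $\|\mathbf c-\bar{\mathbf c}\|_{L^\infty_T(X)}+\|\partial_t\mathbf c\|_{L^1_T(B_0)}\le M$. If $U\in\mathbb E^{d/2-1}$ and $\partial_tU+\cA U=F$, then
$$\|U\|_{\mathbb E^{d/2-1}}\lesssim\|U(0)\|_{-1}+\|F\|_{L^1_T(B_{-1})}.$$
\end{proposition}

\subsection{Analysis of a dyadic block}

\begin{proof}[Proof of Proposition \ref{p:block}]
We first show that
\begin{equation}\label{core}
\|U\|_{L^\infty(L^2)}+\ell^2\|(p,\tau V)\|_{L^1(L^2)}+\min\{\ell^2,\kappa^{-1}\}\|q\|_{L^1(L^2)}\lesssim R.
\end{equation}
Let $L\ge1$ be a constant, to be fixed in Case 2.

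\emph{Case 1: $\kappa\ell^2\le L$.} Let $r=p+(H_{12}/H_{11})q$. Then
$$D_tr=-H_{11}^{-1}\dv V+O(|F|+\cV_0|U|).$$
Since $1\le d/2$, \eqref{prod} in $\dot B^1$ gives $\|\nabla(r-p)\|\lesssim\lambda\|q\|$. Define
$$\mathcal E=\frac12\int\big(HU\cdot U+\tau^2|V|^2\big),\qquad I=-\frac{\tau^2\ell^2}{\lambda^2}\int r\dv V,\qquad \mathcal R=\cV_0\mathcal E+\|(F,f)\|\sqrt{\mathcal E}.$$
As $\tau\ell\le1$ and $\ell\le\lambda$, we have $|I|\lesssim\mathcal E$. The first-order terms cancel in the energy balance:
$$\mathcal E'+\|V\|^2+\kappa^{-1}\int\mu q^2\le C\mathcal R.$$
For $\tau>0$, using $D_t\dv V=\dv D_tV-\partial_iv_k\partial_kV_i$, we get
\begin{align*}
I'&\le\frac{\ell^2}{\lambda^2}\int\Big(\tau^2H_{11}^{-1}|\dv V|^2-\nabla r\cdot(V+\nabla p)\Big)+C\mathcal R\\
&\le-c\ell^2\|p\|^2+C\big(\|V\|^2+\ell^2\|q\|^2+\mathcal R\big).
\end{align*}
For $\tau=0$ the last bound is trivial, because $I=0$ and $V=-\nabla p$. Now $\ell^2\le L/\kappa$ and $\|V\|\ge\ell\|\tau V\|$. So, for small $\eta=\eta(L,M)$, the functional $\mathcal L=\mathcal E+\eta I\sim\mathcal E$ satisfies $\mathcal L'+c_L\ell^2\mathcal L\le C\mathcal R$. Gr\"onwall's lemma for $\sqrt{\mathcal L}$ gives \eqref{core}, with a constant depending on $L$.

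\emph{Case 2: $\kappa\ell^2>L$.} The pair $((p,0),V)$ solves \eqref{L} with the matrix $\mathrm{diag}(\Gamma_{11},1)$, with $\ell^{-2}$ in place of $\kappa$, and with $(F_1-\Gamma_{12}\mu q/\kappa,0)$ in place of $F$. Case 1 with $L=1$ yields
\begin{equation}\label{case2}
\|p\|_{L^\infty_t(L^2)}+\ell^2\|(p,\tau V)\|_{L^1_t(L^2)}\lesssim R+\kappa^{-1}\|q\|_{L^1_t(L^2)}.
\end{equation}
The unknown $\theta=q-(\Gamma_{12}/\Gamma_{11})p$ satisfies
$$D_t\theta+\frac{\mu\det\Gamma}{\kappa\Gamma_{11}}\,\theta=O\big(|F|+(\kappa^{-1}+\cV_0)|p|\big).$$
By \eqref{L2} and $\kappa^{-1}<\ell^2/L$,
$$\|\theta\|_{L^\infty_t(L^2)}+\kappa^{-1}\|q\|_{L^1_t(L^2)}\lesssim R+L^{-1}\ell^2\|p\|_{L^1_t(L^2)}+\int_0^t\cV_0\|p\|.$$
The constants here and in \eqref{case2} do not depend on $L$. We fix $L$ large, combine the two bounds and apply Gr\"onwall's lemma. This proves \eqref{core}.

If $\tau\lambda>1$, then $\ell=1/\tau$ and \eqref{core} is the claim. If $\tau\lambda\le1$, we apply \eqref{L2} to the equations for $V$ and $q$:
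\begin{align*}
\lambda\|V\|_{L^1(L^2)}&\lesssim\tau^2\lambda\|V(0)\|+\|(\lambda^2p,\tau\lambda f)\|_{L^1(L^2)}\lesssim R,\\
\kappa^{-1}\|q\|_{L^1(L^2)}&\lesssim\|q(0)\|+\|(\lambda V,F)\|_{L^1(L^2)}\lesssim R.
\end{align*}
The bound on $D_tU$ then follows from \eqref{L}.
\end{proof}

\subsection{Large coefficients}

When $\mathbf c$ does not depend on time, $\cA$ is a nonnegative self-adjoint operator on $L^2(\R^d;\R^2)$ for the scalar product $\int HU\cdot U'$. Its quadratic form is $\int(a|\nabla p|^2+\mu q^2/\kappa)$, with domain $H^1\times L^2$.

\begin{lemma}\label{l:spec}
If $\mathbf c$ is independent of time and $\|\mathbf c-\bar{\mathbf c}\|_X\le M$, then $\int_0^\infty\|\cA e^{-t\cA}U_0\|\,dt\lesssim\|U_0\|_{\dot B^0}$.
\end{lemma}

\begin{proof}
We may assume that $U_0$ has spectrum in $|\xi|\sim2^j$. Let $\Pi_k$ be the spectral projector of $\cA$ on $[4^k,4^{k+1})$. The integral is $\lesssim\sum_{k\in\mathbb Z}\|\Pi_kU_0\|$. So it suffices to prove
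\begin{equation}\label{spec}
\|\Pi_kU_0\|\lesssim\big(2^{-|j-k|/2}+\min\{s_k,s_k^{-1}\}\big)\|U_0\|,\qquad s_k=2^k\sqrt\kappa.
\end{equation}
Let $Z$ be a unit vector in the range of $\Pi_k$. The quadratic form at $Z$ is at most $4^{k+1}$, so
$$\|Z_1\|_{\dot H^{1/2}}\lesssim2^{k/2},\qquad\|Z_2\|\lesssim s_k.$$
Also $Z=\cA Z'$, where the form at $Z'$ is at most $4^{-k}$. Since $HZ=(-\dv(a\nabla Z_1'),\mu Z'_2/\kappa)$,
$$\|(HZ)_1\|_{\dot H^{-1/2}}\lesssim2^{-k/2},\qquad\|(HZ)_2\|\lesssim s_k^{-1}.$$
In both displays the first bound uses interpolation with $\|Z\|\lesssim1$.

Set $\zeta_1=Z_1$ if $k\le j$, and $\zeta_1=(HZ)_1$ otherwise. Set $\zeta_2=Z_2$ if $s_k\le1$, and $\zeta_2=(HZ)_2$ otherwise. As $H_{11}$, $H_{22}$ and $\det H$ are positive, in each of the four cases
$$HZ=\zeta_1\mathbf b_1+\zeta_2\mathbf b_2,$$
where the vectors $\mathbf b_1,\mathbf b_2$ are smooth functions of $\Gamma$. By \eqref{prod}, $\|\mathbf b_1\cdot U_0\|_{\dot H^{\pm1/2}}\lesssim2^{\pm j/2}\|U_0\|$. Thus $|\int HZ\cdot U_0|$ is bounded by the right side of \eqref{spec}.
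\end{proof}

\begin{proof}[Proof of Proposition \ref{p:max}]
Let $R$ and $\mathcal D$ be the right and left sides of the claimed inequality. Suppose first that $\mathbf c$ is independent of time. The equation and Lemma \ref{l:ell} give
\begin{equation}\label{Dt}
\mathcal D\lesssim R+\sum_j\mathcal D_j,\qquad\mathcal D_j=2^{j(\frac d2-1)}\|\partial_tU_j\|_{L^1(L^2)}.
\end{equation}

\emph{High frequencies.} We write the equation as
$$\partial_tU+a\Gamma\binom{-\Delta p}{(\mu/a)q/\kappa}=F+(\nabla a\cdot\nabla p)\Gamma e_1.$$
Then $(U_j,-\nabla p_j)$ solves \eqref{L} with $\tau=0$, $v=0$, coefficients $(a\Gamma,\mu/a)$ and a source $F_j+F^j$. By \eqref{prod} and \eqref{com}, $\sum_j2^{jd/2}\|F^j\|_{L^1(L^2)}\lesssim\mathcal D$. Proposition \ref{p:block} gives $\sum_{j>J}\mathcal D_j\lesssim R+2^{-J}\mathcal D$.

\emph{Low frequencies.} Let $\bar\cA$ have the coefficients $\bar{\mathbf c}$. By Proposition \ref{p:block}, the Cauchy problem for $\partial_t+\bar\cA$ with datum in $\dot B^s$ and source in $L^1(\dot B^s)$ has its solution in $\mathbb E^s$, with a uniform bound. Let $U^0$ be the solution with datum $U(0)$ and source $F$. Let $\cT W$ be the solution with zero datum and source $(\bar\cA-\cA)W$. Since $\mathbf c-\bar{\mathbf c}\in B_{-1/2}\cap B_0$, \eqref{prod} shows that
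$$\cT:\mathbb E^s\to\mathbb E^s\cap\mathbb E^{s-1/2}\quad\text{is bounded for }0\le s\le\tfrac d2-1.$$
From $U=U^0+\cT U$ we obtain $\sum_{j<-J}\mathcal D_j\lesssim R+2^{-J/2}\mathcal D$.

\emph{Medium frequencies.} Iterating,
$$U=\sum_{0\le n<d-2}\cT^nU^0+Z,\qquad Z=\cT^{d-2}U\in\mathbb E^0.$$
The function $Z^0:=Z-\cT Z=\cT^{d-2}U^0$ satisfies $\|Z^0\|_{\mathbb E^0}\lesssim R$. Moreover $(\partial_t+\cA)Z=(\partial_t+\bar\cA)Z^0$ and $Z(0)=Z^0(0)$. Duhamel's formula and Lemma \ref{l:spec} give $\|\partial_tZ\|_{L^1(L^2)}\lesssim R$. Hence $\sum_{|j|\le J}\mathcal D_j\le C_JR$. For $J$ large, \eqref{Dt} yields $\mathcal D\lesssim R$.

In the general case, split $[0,T)$ into at most $1+M/\eta$ intervals on which $\int\|\partial_t\mathbf c\|_0\le\eta$. On such an interval, starting at $t_0$, \eqref{prod} gives
$$\|(\cA(t)-\cA(t_0))U\|_{-1}\lesssim\eta\|(\nabla^2p,q/\kappa)\|_{-1}.$$
For small $\eta$ this term is absorbed by the estimate for $\cA(t_0)$. We conclude by induction on the intervals.
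\end{proof}

\section{Global well-posedness for the nonlinear problems}\label{s:global}

For fixed $\tau$ and $\kappa>0$, System \eqref{re} with the velocity equation is hyperbolic in $(y,U,\tau v)$, with symmetrizer $\mathrm{diag}(1,\Gamma^{-1},\rho\,\mathrm{Id})$. The standard local theory therefore applies. By \eqref{prod}--\eqref{comp}, the usual iteration scheme (\cite[Chapter 4]{BCD}, \cite[Section 4.1]{CST}) is bounded in $\widetilde L^\infty_T(X)$ and contracts in $L^\infty_T(B_{-1})$ for small $T$. It gives a unique solution in $\mathcal C([0,T];X)$, which belongs to $\widetilde L^\infty_T(X)$. The solution continues as long as its $X$ norm is bounded and $S$ stays in a compact subset of $\cO$.

\subsection{A priori estimates}

\begin{proposition}\label{p:apriori}
Let $\tau\in(0,1]$ and $\kappa\in(0,\infty]$. Let $(S,v)$ solve \eqref{BNt} on $[0,T]$, where $S_0$ takes values in $\cK$, $N_0\le M$ and $\Lambda:=\Lambda(T)\le M$. Then $S$ stays in a compact set depending only on $\cK$ and $M$, and on $[0,T]$
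\begin{gather}
\cN_T(S,v)+\tau\|v\|_{L^\infty(X)}\lesssim N_0+\Lambda,\label{ap1}\\
\|z\|_{L^1(B_0)}\lesssim\omega_\tau,\qquad(\kappa+\tau^2)^{-1}\|q\|_{L^1(B_1)}\lesssim N_0.\label{ap2}
\end{gather}
Moreover, for every $J\in\mathbb Z$,
\begin{equation}\label{ap3}
\sum_{j\ge J}2^{j(\frac d2+1)}\|v_j\|_{L^1(L^2)}\lesssim(2^{-J}+\tau)N_0+\sum_{j\ge J}2^{j\frac d2}\|\ddj(\nabla a\wedge\nabla p)\|_{L^1(L^2)}.
\end{equation}
\end{proposition}

In particular, the solution continues as long as $\Lambda$ is bounded.

\begin{proof}
\emph{Step 1: lower norms.} Since $D_t\log m_\pm=-\dv v$, the masses stay in a compact subset of $(0,\infty)^2$, and $\|m-\bar m\|_{L^\infty(B_{-1}\cap B_0)}\lesssim N_0+\Lambda$. Recall that $w=\alpha_+-\alpha_+^e(m)$. We have $D_t\alpha_+=-b(m,w)w/\kappa$ with $b$ smooth and positive. So $\alpha_+$ stays in the convex hull of the values of $\alpha_{+,0}$ and of $\alpha_+^e(m)$. This proves the assertion on the range of $S$.

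For a smooth function $b_1$,
\begin{equation}\label{w}
D_tw+b(m,w)w/\kappa=b_1(m)\dv v.
\end{equation}
Integration along trajectories gives $\kappa^{-1}\|w\|_{L^1(L^\infty)}\lesssim1$. Write $b(m,w)w=b(m,0)w+b_2(m,w)w^2$. Lemma \ref{l:damp} with the coefficient $b(m,0)$, together with \eqref{tame}, gives
$$\|w(t)\|_0+\kappa^{-1}\|w\|_{L^1_t(B_0)}\lesssim N_0+\Lambda+\kappa^{-1}\int_0^t\|w\|_{L^\infty}\|(m-\bar m,w)\|_0.$$
By Gr\"onwall's lemma the left side is $\lesssim N_0+\Lambda$. Lemma \ref{l:damp} now applies to \eqref{w} itself, with $k=-1$. Altogether,
\begin{equation}\label{low}
\|S-\bar S\|_{L^\infty(B_{-1}\cap B_0)}+\kappa^{-1}\|q\|_{L^1(B_{-1}\cap B_0)}\lesssim N_0+\Lambda.
\end{equation}
Put $\cV=\|v\|_1+\|q\|_0/\kappa$. Then $\int_0^T\cV\lesssim1$ and $\|D_tS\|_0\lesssim\cV$.

\emph{Step 2: the top norm.} The dyadic blocks satisfy
$$D_tU_j+\Gamma\binom{\dv v_j}{\mu q_j/\kappa}=F^j,\qquad\tau^2D_tv_j+v_j+a\nabla p_j=\tau f^j+g^j,$$
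where $f^j=[v\cdot\nabla,\ddj]\tau v$, $g^j=[a,\ddj]\nabla p$ and
$$F^j=[v\cdot\nabla,\ddj]U+[\Gamma e_1,\ddj]\dv v+\kappa^{-1}\big([\mu\Gamma e_2,\ddj]q+\ddj(Gq^2)\big).$$
Hence $\mathcal E_j=\int(\Gamma^{-1}U_j\cdot U_j+\tau^2\rho|v_j|^2)$ obeys
$$\mathcal E_j'\lesssim\cV\mathcal E_j+\|(F^j,f^j)\|\sqrt{\mathcal E_j}+\|g^j\|\|v_j\|.$$
Let $I=[t_0,t_1]$ be an interval with $\int_I\cV\le\eta$, and let $\mathcal E=\|(y,U,\tau v)\|_{\widetilde L^\infty(I;B_1)}$. By \eqref{tame}, \eqref{com} and \eqref{comp},
$$\sum_j2^{j(\frac d2+1)}\|(F^j,f^j,[v\cdot\nabla,\ddj]y)\|_{L^1(I;L^2)}\lesssim\eta\mathcal E,\qquad
\sum_j2^{j(\frac d2+1)}\|g^j\|_{L^\infty(I;L^2)}\lesssim\mathcal E^2.$$
We integrate in time, take square roots, add the estimate \eqref{L2} for $y_j$ and sum over $j$. The Cauchy--Schwarz inequality gives
$$\mathcal E\lesssim\|(y,U,\tau v)(t_0)\|_1+\eta\mathcal E+\big(\mathcal E^2\|v\|_{L^1(I;B_1)}\big)^{1/2}.$$
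For small $\eta$ the last two terms are absorbed. A bounded number of such intervals covers $[0,T]$, so
\begin{equation}\label{top}
\|(S-\bar S,\tau v)\|_{L^\infty(B_1)}\lesssim N_0.
\end{equation}
Lemma \ref{l:damp} applied to the velocity equation also gives
\begin{equation}\label{vinf}
\|v\|_{L^\infty(B_k)}\lesssim\tau^{-1}\|u_0\|_k+\|p\|_{L^\infty(B_{k+1})},\qquad k=-1,0.
\end{equation}

\emph{Step 3: second derivatives.} Let $\Theta=\dv(a\nabla U)$, $h=\dv v$ and $V=\nabla h$. For any functions $b$ and $g$,
\begin{align*}
\dv(a\nabla D_tU)&=D_t\Theta+\partial_iv_k\,\partial_k(a\partial_iU)+\partial_i\big(a\,\partial_iv_k\,\partial_kU-D_ta\,\partial_iU\big),\\
\dv(a\nabla(bg))&=b\dv(a\nabla g)+a\nabla b\cdot\nabla g+\dv(ag\nabla b).
\end{align*}
We apply $\dv(a\nabla\,\cdot)$ to the equation for $U$. We use the second identity with $g=h$ and $g=q/\kappa$, and write $\dv(a\nabla h)=a\dv V+\nabla a\cdot\nabla h$. The divergence of the velocity equation is
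\begin{equation}\label{h}
\tau^2D_th+h+\Theta_1=-\tau^2\partial_iv_k\partial_kv_i,
\end{equation}
and we take its gradient. The result is
$$D_t\Theta+a\Gamma\binom{\dv V}{(\mu/a)\Theta_2/\kappa}=F,\qquad\tau^2D_tV+V+\nabla\Theta_1=\tau f,$$
where, by \eqref{prod}, \eqref{tame} and \eqref{top},
$$\|F\|_{-1}\lesssim\cV\|\nabla S\|_0+\kappa^{-1}\|Gq^2\|_1\lesssim\cV N_0,\qquad\|f\|_{-1}\lesssim\tau\|v\|_1^2\lesssim\cV N_0.$$
Applying $\ddj$ produces the commutators
$$[v\cdot\nabla,\ddj](\Theta,\tau V),\qquad[a\Gamma e_1,\ddj]\dv V,\qquad\kappa^{-1}[\mu\Gamma e_2,\ddj]\Theta_2.$$
We have $\|(\dv V,\Theta_2/\kappa)\|_{-2}\lesssim\cV$. So, by \eqref{com}, their $L^2$ norms weighted by $2^{j(d/2-1)}$ have sum $\lesssim\cV N_0$. With $\ell_j=\min\{2^j,1/\tau\}$, Proposition \ref{p:block} gives
\begin{equation}\label{second}
\sum_j2^{j(\frac d2-1)}\Big\|\Big(\ell_j^2\Theta_{1,j},\ \ell_jV_j,\ \frac{\Theta_{2,j}}{\kappa+\tau^2},\ \mathbf 1_{\tau2^j\le1}D_t\Theta_j\Big)\Big\|_{L^1(L^2)}\lesssim N_0.
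\end{equation}
The bound for $q$ in \eqref{ap2} follows from Lemma \ref{l:ell}.

\emph{Step 4: the defect.} By \eqref{top} and \eqref{vinf},
\begin{equation}\label{quad}
\tau^2\|z(0)\|_0+\tau^2\int_0^T\|v\|_0\|v\|_1\lesssim\omega_\tau.
\end{equation}
Let $\zeta=\dv z=h+\Theta_1$. If $\tau2^j>1$, then $\|\zeta_j\|\lesssim\tau^2\|(\ell_jV_j,\ell_j^2\Theta_{1,j})\|$. If $\tau2^j\le1$, we apply \eqref{L2} to the following consequence of \eqref{h}:
$$\tau^2D_t\zeta_j+\zeta_j=\tau^2\big(D_t\Theta_{1,j}+[v\cdot\nabla,\ddj]h-\ddj(\partial_iv_k\partial_kv_i)\big).$$
Summing over $j$ with \eqref{second} and \eqref{quad}, we get $\|\dv z\|_{L^1(B_{-1})}\lesssim\omega_\tau$.

The vorticity $\Omega=\curl v=(\partial_iv_k-\partial_kv_i)_{i,k}$ satisfies
\begin{equation}\label{vort}
\tau^2D_t\Omega+\Omega+\nabla a\wedge\nabla p=\tau^2Q(\nabla v),
\end{equation}
with $Q$ quadratic. Since $\curl z=\Omega+\nabla a\wedge\nabla p$,
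$$\tau^2D_t\curl z+\curl z=\tau^2\big(Q(\nabla v)+D_t(\nabla a\wedge\nabla p)\big).$$
We have $\|D_t\nabla(a,p)\|_{-1}\lesssim\cV$, hence $\|D_t(\nabla a\wedge\nabla p)\|_{-1}\lesssim\cV N_0$. Lemma \ref{l:damp} and \eqref{quad} give $\|\curl z\|_{L^1(B_{-1})}\lesssim\omega_\tau$. This proves \eqref{ap2}. As $\nabla p=\rho(z-v)$, \eqref{ap1} follows from \eqref{ap2} and \eqref{low}--\eqref{vinf}.

\emph{Step 5: high frequencies of the velocity.} We have $2^j\|v_j\|\lesssim\|(h_j,\Omega_j)\|$. For $j\ge J$, $\ell_j^{-1}\le2^{-J}+\tau$. So, by \eqref{second}, $h$ contributes $\lesssim(2^{-J}+\tau)N_0$ to \eqref{ap3}. For $\Omega$ we apply $\ddj$ to \eqref{vort} and use \eqref{L2}. The datum, the commutator and $Q$ contribute $\lesssim\tau\|u_0\|_1+\tau^2\int_0^T\|v\|_1^2\lesssim\tau N_0$. The remaining term is the last sum in \eqref{ap3}.
\end{proof}

Projection on $\Sigma$ turns such a solution into an approximate solution of (PM).

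\begin{lemma}\label{l:proj}
In Proposition \ref{p:apriori}, let $\kappa\le1$. Then $(S^e,v)$ is a $0$-flow with $\cN_T\lesssim1$. If $z^e$ is its defect, then
\begin{gather*}
\|z^e\|_{L^1(B_0)}+\|S-S^e\|_{L^1(B_0\cap B_1)}\lesssim\omega_\tau+\kappa,\\
\|(S-S^e)(t)\|_{-1}\lesssim\omega_\tau+\kappa+e^{-ct/\kappa}\|S_0-S_0^e\|_{-1}.
\end{gather*}
\end{lemma}

\begin{proof}
The states $S$ and $S^e$ have the same partial masses. So the mass equations hold for $S^e$, and $z^e=z-a\nabla(P-P^e)$. Both $S-S^e$ and $P-P^e$ are smooth multiples of $q$, and $\|q\|_{L^1(B_0\cap B_1)}\lesssim\kappa+\tau^2N_0$ by \eqref{low} and \eqref{ap2}. This gives the first estimate and the bound on $\cN_T$. For the second, apply Lemma \ref{l:damp} to \eqref{w} with $k=-1$, and use $\|v(t)\|_0\lesssim\|z(t)\|_0+1$.
\end{proof}

\subsection{Stability of flows with small defect}\label{s:stab}

\begin{proposition}\label{p:stab}
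Let $\kappa\in[0,\infty]$. Let $(S,v)$ and $(S',v')$ be $\kappa$-flows on $[0,T)$ with values in $\cK$, with $\cN_T\le M$, and with defects $z,z'$. Then
$$\mathrm d_T\big((S,v),(S',v')\big)\lesssim R:=\|S_0-S_0'\|_{B_{-1}\cap B_0}+\|(z,z')\|_{L^1_T(B_0)}.$$
\end{proposition}

\begin{proof}
Write $\delta f=f-f'$ and $\cX(t)=\mathrm d_t((S,v),(S',v'))$. Put
$$\pi=\|(p,p')\|_1,\qquad\cV=\pi+\|(v,v')\|_{B_0\cap B_1}+\kappa^{-1}\|(q,q')\|_0.$$
Then $\pi\lesssim1$, $\int_0^T\cV\lesssim1$ and $\|\partial_t(S,S')\|_0\lesssim\cV$. If $\kappa=0$, all terms below that contain $q$, $q'$ or $\kappa^{-1}$ are absent. In that case Proposition \ref{p:max} is used with $\Gamma=\mathrm{diag}(K_e,1)$ and zero second component.

\emph{Step 1: the $B_0$ norm.} From $D_t\delta y=-\delta v\cdot\nabla y'$ we get
\begin{equation}\label{dy}
\|\delta y\|_{L^\infty_t(B_{-1}\cap B_0)}\lesssim R+\|\delta v\|_{L^1_t(B_0)}.
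\end{equation}
If $\kappa=0$, then $\delta\alpha_+=\delta\hat\alpha$. Otherwise
$$D_t\delta\alpha_++\frac\nu\kappa\,\delta\alpha_+=\frac1\kappa\big(\nu\,\delta\hat\alpha-q'\delta\nu\big)-\delta v\cdot\nabla\alpha_+'.$$
The $B_0$ norm of the right side is $\lesssim\kappa^{-1}\|(\delta y,\delta p)\|_0+\cV\|\delta\alpha_+\|_0+\|\delta v\|_0$. We apply Lemma \ref{l:damp}, and then Gr\"onwall's lemma to $e^{ct/\kappa}\|\delta\alpha_+\|_0$. In all cases,
$$\|\delta S(t)\|_0\lesssim R+\cX(t)+\|\delta p(t)\|_0+\frac1\kappa\int_0^te^{-c(t-t')/\kappa}\|\delta p(t')\|_0\,dt'.$$
For $0<\eta\le1$ we have $\|\delta p\|_0\lesssim\eta\|\delta p\|_1+\eta^{-1}\cX$. As $\pi\lesssim1$ and $\cX$ is nondecreasing, it follows that
\begin{equation}\label{I}
\mathcal I(t):=\int_0^t\pi\|\delta S\|_0\lesssim R+\eta\cX(t)+\eta^{-1}\int_0^t\cV\cX.
\end{equation}

\emph{Step 2: the parabolic estimate.} Inserting $v=z-a\nabla p$ in \eqref{re} gives
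$$\partial_tU+\cA U=-v\cdot\nabla U-\Gamma e_1\dv z+Gq^2/\kappa.$$
Hence $\partial_t\delta U+\cA\delta U=F-(\delta v\cdot\nabla q')e_2$, where
\begin{align*}
F={}&-v\cdot\nabla\delta U-(\delta v\cdot\nabla p')e_1+\Gamma e_1\dv(\delta a\nabla p'-\delta z)\\
&-\delta\Gamma e_1\dv v'+\kappa^{-1}\big(\delta(Gq^2)-\delta(\mu\Gamma)e_2\,q'\big).
\end{align*}
In the first two terms we substitute $v=z-a\nabla p$ and
\begin{equation}\label{dv}
\delta v=\delta z-a\nabla\delta p-\delta a\nabla p'.
\end{equation}
Then \eqref{prod} and \eqref{comp} give
$$\|F\|_{-1}\lesssim\pi\|\delta S\|_0+\cV\|\delta S\|_{-1}+\|(z,z')\|_0.$$

The term $\delta v\cdot\nabla q'$ cannot be absorbed, because $q'$ may remain large for a long time. We remove it by setting $\chi=\int_0^t\delta v$ and $\widetilde U=\delta U+(\chi\cdot\nabla q')e_2$. Then
$$\partial_t\widetilde U+\cA\widetilde U=F+(\chi\cdot\nabla\partial_tq')e_2+\kappa^{-1}(\chi\cdot\nabla q')\mu\Gamma e_2.$$
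As $\|\chi\|_0\le\cX$, the two new terms are $\lesssim\cV\cX$ in $B_{-1}$. Proposition \ref{p:max} yields
$$\|\widetilde U\|_{L^\infty_t(B_{-1})}+\|\delta p\|_{L^1_t(B_1)}\lesssim R+\mathcal I(t)+\int_0^t\cV\cX.$$
By \eqref{dv}, $\|\delta v\|_{L^1_t(B_0)}$ has the same bound. So do $\chi\cdot\nabla q'$ and, by \eqref{dy}, $\delta y$ in $L^\infty_t(B_{-1})$. Hence so does $\cX(t)$. We conclude by \eqref{I} with small $\eta$ and Gr\"onwall's lemma.
\end{proof}

\subsection{The Cauchy problems for \eqref{BNt} and \eqref{PMk}}\label{s:cauchy}

\begin{proof}[Proof of Theorem \ref{t:BN}]
We may assume $N_0>0$. Put
$$\varsigma=\|\rho_{\pm,0}-\bar\rho_\pm\|_{B_{-1}\cap B_0}+\tau N_0.$$
Then $\varsigma\lesssim N_0$. By interpolation, $\varsigma\lesssim\sqrt{c_0}$ for $c_0\le1$.

Suppose that the solution exists on $[0,T]$ with $\Lambda(T)\le1$. By Proposition \ref{p:apriori} it is a $\kappa$-flow with $\cN_T\lesssim1$ and $\|z\|_{L^1(B_0)}\lesssim\tau N_0$. The state at rest $S'=(\alpha_{+,0},\bar\rho_+,\bar\rho_-)$, $v'=0$, is a $\kappa$-flow with zero defect. Proposition \ref{p:stab} gives
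$$\|v\|_{L^1(B_0)}+\|p\|_{L^1(B_1)}\lesssim\varsigma.$$
In particular $\|\nabla a\wedge\nabla p\|_{L^1(B_0)}\lesssim\varsigma$. By \eqref{ap3}, $\Lambda(T)\lesssim\varsigma+2^J\varsigma+2^{-J}N_0$ for every $J$. Optimizing in $J$,
$$\Lambda(T)\lesssim\sqrt{\varsigma N_0}.$$
For small $c_0$ this gives $\Lambda(T)\le1/2$. By continuity the solution is global and $\Lambda(\infty)\lesssim N_0$. Now \eqref{unif} follows from \eqref{ap1} and \eqref{ap2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:PM}]
Uniqueness follows from Proposition \ref{p:stab}. Take $u_0=0$ and $\tau_n\to0$, so that \eqref{small} holds for large $n$. If $\kappa>0$, take $\eps_n=\kappa/\tau_n$ and consider the solutions $(S_n,v_n)$ of Theorem \ref{t:BN}. If $\kappa=0$, take $\eps_n=1$ and consider $(S_n^e,v_n)$ instead.

By \eqref{unif} and Lemma \ref{l:proj}, these are $\kappa$-flows with a common datum, with $\cN_\infty\lesssim1$, and with defects tending to zero in $L^1(B_0)$. By Proposition \ref{p:stab} they form a Cauchy sequence for $\mathrm d_\infty$. By interpolation the states also converge in $L^\infty(B_0)$, so we can pass to the limit in the equations. Fatou's lemma for the dyadic sums bounds $\cN_\infty$ for the limit.
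\end{proof}

\section{Relaxation limits with convergence rates}\label{s:limits}

\subsection{Upper and lower bounds for the error}

\begin{proof}[Proof of Theorem \ref{t:rate}]
Proposition \ref{p:stab}, applied to $(S,v)$ and $(S^\kappa,v^\kappa)$, gives \eqref{rate1} because $\|z\|_{L^1(B_0)}\lesssim\omega_\tau$. For \eqref{rate2}, apply it to the $0$-flows $(S^e,v)$ and $(S^*,v^*)$, and use Lemma \ref{l:proj}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
Let $E=\|S-S^*\|_{L^\infty(B_{-1})}$. In this proof the constants may depend on the data. The upper bounds follow from \eqref{rate2} if $\kappa\le1$, and from $E\lesssim1$ otherwise.

\emph{Step 1: $E\gtrsim\min\{1,\kappa\}$ for small $\tau$.} Otherwise $E/\min\{1,\kappa\}\to0$ along a sequence with $\tau\to0$. Since $S^*$ takes values in $\Sigma$, we then have $(P_+-P_-)/\kappa\to0$ in $L^\infty(B_{-1})$. By interpolation $S\to S^*$ in $L^\infty(B_0)$. Hence $v=z-a\nabla p\to v^*$ in $L^1(B_0)+L^\infty(B_{-1})$. Passing to the limit in the equation for $\alpha_+$ gives
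$$0=(\partial_t+v^*\cdot\nabla)\hat\alpha(Y^*,P^*)=-(\beta K_e)(S^*)\dv v^*.$$
By \eqref{onSigma}, $\beta\ne0$ on $\Sigma$. So $\dv(a^*\nabla p^*)=0$, and Lemma \ref{l:ell} gives $\nabla p^*=0$ for almost all $t$. By continuity the initial pressure is constant, a contradiction.

\emph{Step 2: the inertial layer.} For $\varphi\in C_c^\infty(\R^d)$, let
$$I(t)=\frac d{dt}\int\rho\varphi=\int\rho v\cdot\nabla\varphi,\qquad I^*(t)=\frac d{dt}\int\rho^*\varphi=\int p^*\Delta\varphi.$$
Then $\big|\int_0^{\tau^2}(I-I^*)\,dt\big|\lesssim E$. The momentum equation gives
$$\tau^2I'+I=g:=\int p\Delta\varphi+\tau^2\int\rho\,v\otimes v:\nabla^2\varphi.$$
Both $g$ and $I^*$ are uniformly bounded. Therefore
$$\int_0^{\tau^2}(I-I^*)\,dt=(1-e^{-1})\,\tau\int\rho_0u_0\cdot\nabla\varphi+O(\tau^2).$$
If $\dv(\rho_0u_0)\not\equiv0$, a suitable $\varphi$ gives $E\gtrsim\tau$.

If $u_0=0$, then $v$ is uniformly bounded by \eqref{vinf}. So $g=I^*(0)+o(1)+O(E)$ on $[0,\tau^2]$, uniformly in $\eps$. As $I(0)=0$,
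$$\int_0^{\tau^2}(I-I^*)\,dt=-(1-e^{-1})\,\tau^2I^*(0)+o(\tau^2)+O(\tau^2E).$$
The function $p^*(0)$ is nonzero and vanishes at infinity, so it is not harmonic. Choosing $\varphi$ with $I^*(0)\ne0$ gives $E\gtrsim\tau^2$.
\end{proof}

\subsection{Large data}

\begin{proof}[Proof of Theorem \ref{t:large}]
If (b) holds, take $S_0=S_0^*$, $u_0=0$, $\eps=1$ and $\tau\to0$. The construction in the proof of Theorem \ref{t:PM} then gives (a). The last assertions of the theorem follow from Proposition \ref{p:apriori}, Lemma \ref{l:proj} and Proposition \ref{p:stab}, as in the proof of Theorem \ref{t:rate}.

For short times, consider the same family. As long as $\Lambda(T)\le1$, the identity $v=z-a\nabla p$ gives $\|v\|_{L^1_T(B_0)}\lesssim T+\tau$. Then \eqref{ap3} gives $\Lambda(T)\lesssim2^J(T+\tau)+2^{-J}$ for all $J\ge0$. By continuity, $\Lambda(T)\le1$ for some $T>0$ and all small $\tau$. The same construction gives (a) for this $T$.

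It remains to prove that (a) implies (b). Take $L=1+\|v^*\|_{L^1_T(B_0\cap B_1)}$. If (b) fails, there are $\cK$, $M$ and a sequence of solutions with
$$\tau+\kappa+\|S_0^e-S_0^*\|_X\to0,\qquad\Lambda(T_n)=L\ \text{ for some }T_n<T.$$
We work on $[0,T_n]$ and write $\delta f=f-f^*$. The symbol $o(1)$ refers to $n\to\infty$. We denote by $\vartheta_J$ quantities that are independent of $n$ and tend to zero as $J\to+\infty$. Proposition \ref{p:apriori}, Lemma \ref{l:proj}, Proposition \ref{p:stab} and interpolation give
\begin{equation}\label{weak}
\|S^e-S^*\|_{L^\infty(B_0)}+\|\delta v\|_{L^1(B_0)}+\|\delta p\|_{L^1(B_1)}+\|q\|_{L^1(B_0\cap B_1)}=o(1).
\end{equation}
We show that $\|\delta v\|_{L^1(B_1)}=o(1)$ as well. This contradicts $\Lambda(T_n)=L$.

Regard $a$ as a function of $(y,p,q)$. Then $\nabla a\wedge\nabla p=(\partial_ya\,\nabla y+\partial_qa\,\nabla q)\wedge\nabla p$. By \eqref{weak} and the uniform bound on $\|S-\bar S\|_X$,
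$$\|\nabla a\wedge\nabla p-\nabla a^*\wedge\nabla p^*\|_{L^1_t(B_0)}\lesssim o(1)+\int_0^t\|p^*\|_1\|\delta y\|_1.$$
The functions $v^*\in L^1_T(B_1)$ and $\nabla a^*\wedge\nabla p^*\in L^1_T(B_0)$ are fixed, so their frequencies $j\ge J$ contribute $\vartheta_J$. Using \eqref{weak} for $j<J$ and \eqref{ap3} for $j\ge J$, we get for $J\geq0$
\begin{equation}\label{tailv}
\|\delta v\|_{L^1_t(B_1)}\lesssim2^Jo(1)+\vartheta_J+\int_0^t\|p^*\|_1\|\delta y\|_1.
\end{equation}

For $\delta y$ we again use \eqref{weak} when $j<J$, since $S$ and $S^e$ have the same mass fraction. When $j\ge J$, we apply \eqref{L2} to $y_j$ and $y_j^*$ separately, and write
$$D_ty_j=[v\cdot\nabla,\ddj]y=[v^*\cdot\nabla,\ddj]y^*+[\delta v\cdot\nabla,\ddj]y+[v^*\cdot\nabla,\ddj]\delta y.$$
By \eqref{com}, the first term on the right contributes $\vartheta_J$. Also $\|\delta y(0)\|_1=o(1)$. Thus
$$\|\delta y(t)\|_1\lesssim2^Jo(1)+\vartheta_J+\|\delta v\|_{L^1_t(B_1)}+\int_0^t\|v^*\|_1\|\delta y\|_1.$$
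Together with \eqref{tailv} and Gr\"onwall's lemma, this gives $\|\delta v\|_{L^1(B_1)}\lesssim2^Jo(1)+\vartheta_J$. We let $n\to\infty$ and then $J\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:large}]
For $Y\equiv\bar Y$, System (PM) reduces to $\partial_t\rho=\Delta\Phi(\rho)$. Here $\Phi(\rho)$ is the equilibrium pressure at mass fraction $\bar Y$, and $\Phi'=K_e/\rho>0$. Put $n=\rho-\bar\rho$, and suppose first that $n_0\in\bigcap_kH^k$.

By the classical theory \cite[Chapter V]{LSU}, there is a global smooth solution with $\inf\rho_0\le\rho\le\sup\rho_0$. Energy estimates keep $n$ in every $H^k$. The interior H\"older and gradient estimates \cite[Chapter III]{LSU} give, after rescaling,
$$|\nabla n(t,x)|\le Ct^{-1/2}\operatorname*{osc}_{[t/2,t]\times B(x,\sqrt t)}n.$$
By \cite{Ar}, the fundamental solution of $\partial_t-\dv(\Phi'(\rho)\nabla\,\cdot)$ is bounded by $Ct^{-d/2}e^{-|x-x'|^2/(Ct)}$. In both bounds $C$ depends only on $d$, $\Phi$ and the range of $\rho_0$. So the oscillation is at most $C\min\{t^{1/2}\|\nabla n_0\|_{L^\infty},t^{-1/2}\|n_0\|_{L^d}\}$, and
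$$\|\nabla n(t)\|_{L^\infty}\le C\min\{1,t^{-1}\}\|n_0\|_X.$$
In particular $\nabla n\in L^2(\R_+;L^\infty)$.

The blocks satisfy $\partial_tn_j-\dv(\Phi'(\rho)\nabla n_j)=\dv[\ddj,\Phi'(\rho)]\nabla n$. The energy method, \eqref{com2} and interpolation give, for $k=\pm1$,
\begin{align*}
\|n(t)\|_k+\int_0^t\|n\|_{k+2}&\le C\|n_0\|_k+C\int_0^t\|\nabla n\|_{L^\infty}\|n\|_{k+1}\\
&\le C\|n_0\|_k+\frac12\int_0^t\|n\|_{k+2}+C\int_0^t\|\nabla n\|_{L^\infty}^2\|n\|_k.
\end{align*}
By Gr\"onwall's lemma, $n$ is bounded in $L^\infty(X)\cap L^1(B_1\cap B_3)$ in terms of $\|n_0\|_X$ and the range of $\rho_0$. Since $v=-\rho^{-1}\nabla\Phi(\rho)$ is the gradient of a smooth function of $\rho$, \eqref{comp} gives a similar bound for $\cN_\infty$.

For general $n_0\in X$, we use the data $\sum_{|j|\le N}\ddj n_0$, which converge to $n_0$ in $X$. By Proposition \ref{p:stab} the corresponding solutions form a Cauchy sequence for $\mathrm d_\infty$. As in Section \ref{s:cauchy}, their limit is a global regular solution of (PM). So (a) holds with $T=\infty$, and (b) follows from Theorem \ref{t:large}.
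\end{proof}

\end{document}
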